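\documentclass[letterpaper]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{enumitem}
\setenumerate[1]{label=\textnormal{(\alph*)}}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\VCdim}{VC-dim}
\newcommand{\symdiff}{\mathbin{\triangle}}
\newcommand{\Cells}{\mathcal{C}}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\title{A simple isomorphism test for tournaments\\ of bounded VC dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

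\begin{document}

\maketitle

\begin{abstract}
Raßmann and Schweitzer recently proved that isomorphism of tournaments of bounded VC dimension can be tested in polynomial time. Their recursion passes through quotients, and to keep the VC dimension under control it works in a larger class of structures, the patched tournaments.

We give a short proof in which the algorithm recurses on induced subtournaments only. It computes the isomorphisms between two colored tournaments of order \(n\) and VC dimension \(d\) in time \(n^{O(d)}\). This slightly improves the original bound of \(2^{O(d^4(\log d)^4)}n^{O(d\log d)}\).

Starting from one vertex, we repeatedly absorb the vertices whose out-neighborhoods are closest to those already seen. This process cuts the tournament into pieces. We show that all starting vertices together produce at most \((22n/s)^{d+1}\) distinct pieces of size at least \(s\). It therefore suffices to share the recursive calls among the starting vertices.
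\end{abstract}

\paragraph{Statement of AI use.}
This paper, including its proofs, was written by the AI system Claude.

\section{Introduction}

Tournaments occupy a special place in the study of graph isomorphism because their automorphism groups are solvable. Once the isomorphisms between two tournaments have been confined to a coset of some solvable group, they can be computed in polynomial time. The difficulty is to find such a coset. Babai and Luks~\cite{BL} do so by fixing a vertex and recursing on its in- and out-neighborhood. This halves the order of a regular tournament, but all \(n\) images of the vertex must be tried, and the resulting running time is \(n^{O(\log n)}\).

Grohe and Neuen~\cite{GN} obtained a polynomial-time algorithm for tournaments of bounded twin-width and asked about the more general case of bounded VC dimension. Raßmann and Schweitzer~\cite[Theorem~5.8]{RS} answered this question with an algorithm running in time \(2^{O(d^4(\log d)^4)}n^{O(d\log d)}\) for VC dimension \(d\). They decompose a tournament invariantly into so-called chunks and then recurse both inside the chunks and on a quotient. Since it is unclear whether the natural quotient tournament has small VC dimension, they introduce patched tournaments, in which some arcs are replaced by a solvable groupoid, and develop the required combinatorics and group theory for these structures.

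\textbf{Our result.} We reprove the theorem of Raßmann and Schweitzer without quotients, chunks or patches. Our algorithm computes the coset of isomorphisms between two vertex- and arc-colored tournaments in time \(n^{O(d)}\), with absolute implied constants (Theorem~\ref{thm:main}). It has a single kind of recursive call and does not need to know \(d\). As \(d\leq\log_2 n\) for every tournament, the bound also includes the \(n^{O(\log n)}\) bound for general tournament isomorphism.

The outside tools are Haussler's packing lemma, the Feit--Thompson theorem, and classical algorithms for solvable permutation groups. All of them are also used in~\cite{RS}.

\textbf{Techniques.} We return to the outline of Babai and Luks: fix a vertex of one tournament, try each possible counterpart \(v\) in the other, and recurse on the parts of a partition determined by \(v\). We choose this partition so that different vertices \(v\) yield mostly the same large parts.

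Let the distance of two vertices be the size of the symmetric difference of their out-neighborhoods. Starting with \(X=\{v\}\), we repeatedly add to \(X\) all outside vertices at minimum distance from \(X\). The new vertices are grouped into \emph{cells} according to how they are attached to \(X\). A cell added at distance \(r\) has fewer than \(2r\) vertices. Hence a cell of size at least \(s\) can only appear once the process has exhausted the component of \(v\) in the graph that joins vertices at distance less than \(s/2\). From then on, the process depends only on this component, and no longer on \(v\). Haussler's lemma bounds the number of components in terms of \(n/s\) and \(d\). Thus there are only \((n/s)^{O(d)}\) distinct recursive calls of order \(s\), and the recurrence solves to \(n^{O(d)}\).

Several ingredients come from earlier work. The idea of counting the components with Haussler's lemma is due to Raßmann and Schweitzer~\cite[Section~3]{RS}, who apply it at a single threshold \(n^{1-\varepsilon}/4\). The bound on the size of a cell is the averaging argument of Grohe and Neuen~\cite[Lemma~3.2]{GN}. Extending a coset layer by layer goes back to Luks~\cite{Luks82} and was applied to tournaments by Arvind, Ponomarenko and Ryabov~\cite{APR}; our version is a stripped-down form of \cite[Lemma~5.4]{RS}. The growth rule is that of Prim's algorithm~\cite{Prim} with all ties taken at once, and the connection between minimum spanning trees and such components is classical~\cite{GR}. What is new is the count of distinct cells at all scales simultaneously (Lemma~\ref{lem:count}) and the observation that this count makes a quotient unnecessary.

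\textbf{Further related work.} Neuen~\cite{Neuen} has since shown that isomorphism of tournaments excluding a \(k\)-vertex tournament \(F\) can be decided in time \(2^{2^{O(k^2)}}n^{O(1)}\). This covers more classes and is fixed-parameter tractable in \(d\). His proof combines the Weisfeiler--Leman algorithm, a bound on an eigenvalue multiplicity, a packing argument for closest pairs in an eigenspace, and the group-theoretic part of the algorithm from~\cite{GN}. A tournament \(F\) excluded by all tournaments of VC dimension at most \(d\) has at least \(2^{d+1}\) vertices. The resulting bound is therefore triply exponential in \(d\) and incomparable with ours.

The paper~\cite{RS} also contains an independent result on tournaments of bounded chromatic number, which we do not revisit.

\section{Preliminaries}

\paragraph{General notation.}
Tournaments are finite and non-empty. We write \(V(T)\) and \(E(T)\) for the vertices and arcs of \(T\), \(N^+(v)\) and \(N^-(v)\) for the out- and in-neighborhood of \(v\), and \(T[X]\) for the subtournament induced by \(X\). Counting arcs shows that every non-empty vertex set \(A\) contains a vertex with at most \((|A|-1)/2\) out-neighbors in \(A\), and likewise for in-neighbors. We refer to this fact as \emph{averaging}.

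\paragraph{VC dimension.}
A set family \(\mathcal F\) \emph{shatters} a set \(Y\) if every subset of \(Y\) has the form \(F\cap Y\) with \(F\in\mathcal F\). Its \emph{VC dimension} is the maximum size of a shattered set. For a tournament \(T\), let \(\VCdim^+(T)\) be the VC dimension of \(\{N^+(v)\colon v\in V(T)\}\). This parameter does not increase when passing to induced subtournaments, and it is at least \(1\) if \(T\) has an arc. It enters our argument only through the following packing lemma.

\begin{lemma}[{Haussler~\cite[Theorem~1]{Haussler}}]\label{lem:haussler}
Let \(1\leq k\leq n\) be integers and let \(\mathcal F\) be a family of subsets of an \(n\)-element set with VC dimension at most \(d\). If \(|A\symdiff B|\geq k\) for all distinct \(A,B\in\mathcal F\), then \(|\mathcal F|\leq e(d+1)(2en/k)^d\).
\end{lemma}

\paragraph{Isomorphisms and solvable cosets.}
A \emph{coset} is either the empty set or a set \(\phi\circ\Gamma\), where \(\phi\colon\Omega\to\Omega'\) is a bijection and \(\Gamma\leq\Sym(\Omega)\). It is represented by \(\phi\) and generators of \(\Gamma\). We tacitly reduce all generating sets to size at most \(|\Omega|^2\), which takes polynomial time~\cite{Seress}. A coset is \emph{solvable} if it is empty or \(\Gamma\) is solvable.

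The set \(\Iso(T,T')\) of isomorphisms between two tournaments is empty or of the form \(\phi\circ\Aut(T)\). An automorphism of order two would reverse an arc, so \(\Aut(T)\) has odd order and is solvable by the Feit--Thompson theorem~\cite{FT}.

\begin{lemma}[{Babai and Luks~\cite[Corollary~3.6]{BL}, Miller~\cite{Miller}}]\label{lem:solvable}
Given a solvable coset \(\Lambda\) of bijections \(\Omega\to\Omega'\), the following subcosets can be computed in time polynomial in the input size:
\begin{enumerate}
\item\label{it:digraph} for vertex- and arc-colored digraphs \(D\) on \(\Omega\) and \(D'\) on \(\Omega'\), the coset \(\Lambda\cap\Iso(D,D')\);
\item\label{it:hypergraph} for edge-colored hypergraphs \(\mathcal H\) on \(\Omega\) and \(\mathcal H'\) on \(\Omega'\), the coset of all \(\phi\in\Lambda\) that map \(\mathcal H\) onto \(\mathcal H'\) and preserve colors.
\end{enumerate}
\end{lemma}

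Both parts are stated for solvable groups in~\cite[Section~2]{GN}. The hypergraphs there are uncolored, and the colored version follows by treating one color after another.

\section{Near twins and cells}\label{sec:cells}

Throughout this section, \(T\) is a tournament with vertex set \(V\) and order \(n\). The \emph{distance} of two vertices is
\[\delta(u,v)\coloneqq|N^+(u)\symdiff N^+(v)|.\]
Following~\cite{RS}, we call \(u\) and \(v\) \emph{\(k\)-near twins} if \(\delta(u,v)<k\). The connected components of this relation are the \emph{\(k\)-near-twin components}.

\begin{definition}\label{def:cells}
For a non-empty set \(X\subsetneq V\), let
\begin{align*}
r(X)&\coloneqq\min\{\delta(x,u)\colon x\in X,\ u\in V\setminus X\},\\
\widehat X&\coloneqq X\cup\{u\in V\setminus X\colon \delta(x,u)=r(X)\text{ for some }x\in X\}.
\end{align*}
The \emph{label} of a vertex \(u\in\widehat X\setminus X\) records its in-neighbors in \(X\) and its closest vertices in \(X\):
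\[\ell_X(u)\coloneqq\{(x,0)\colon x\in X,\ xu\in E(T)\}\cup\{(x,1)\colon x\in X,\ \delta(x,u)=r(X)\}.\]
The \emph{cells of \(X\)} are the classes of vertices in \(\widehat X\setminus X\) with equal label.

The \emph{chain} of a vertex \(v\) is the sequence \(\{v\}=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_t=V\) with \(X_{i+1}=\widehat{X_i}\). We write \(\Cells_T(v)\) for the set of all cells of \(X_0,\dots,X_{t-1}\).
\end{definition}

The set \(\Cells_T(v)\) is a partition of \(V\setminus\{v\}\) and can be computed in polynomial time. Note that \(\widehat X\) and the cells of \(X\) depend only on \(X\), and not on the vertex from which \(X\) was reached. By the first half of the label, every cell \(C\) of \(X\) satisfies
\begin{equation}\label{eq:homogeneous}
C\subseteq N^+(x)\quad\text{or}\quad C\subseteq N^-(x)\qquad\text{for each }x\in X.
\end{equation}

We first show, by the argument of \cite[Lemma~3.2]{GN} and \cite[Lemma~3.3]{RS}, that short distances only produce small cells.

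\begin{lemma}\label{lem:size}
Every cell \(C\) of \(X\) satisfies \(|C|<2r(X)\).
\end{lemma}
\begin{proof}
The common label of the vertices in \(C\) contains some pair \((x,1)\), so \(\delta(x,u)=r(X)\) for all \(u\in C\). If \(C\subseteq N^+(x)\), then averaging gives a vertex \(u\in C\) with at most \((|C|-1)/2\) out-neighbors in \(C\). All vertices of \(C\) other than these out-neighbors lie in \(N^+(x)\setminus N^+(u)\). Otherwise \(C\subseteq N^-(x)\) by~\eqref{eq:homogeneous}, and averaging gives a vertex \(u\in C\) with at least \((|C|-1)/2\) out-neighbors in \(C\). These out-neighbors and \(x\) lie in \(N^+(u)\setminus N^+(x)\). In both cases, \(r(X)=\delta(x,u)\geq(|C|+1)/2\).
\end{proof}

The next lemma is the heart of the proof. Although there are \(n\) chains, the number of large cells occurring in any of them is bounded in terms of \(d\) and their relative size alone.

\begin{lemma}\label{lem:count}
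If \(\VCdim^+(T)\leq d\) and \(1\leq s\leq n\), then \(\bigcup_{v\in V}\Cells_T(v)\) contains at most \((22n/s)^{d+1}\) distinct sets of size at least \(s\).
\end{lemma}
\begin{proof}
Set \(k\coloneqq\lceil s/2\rceil\), so that two vertices are \(k\)-near twins exactly if their distance is less than \(s/2\). Let \(K\) be a \(k\)-near-twin component and let \(\emptyset\neq X\subsetneq K\). Since \(K\) is connected, we have \(r(X)<s/2\). Hence \(\widehat X\subseteq K\), and by Lemma~\ref{lem:size} all cells of \(X\) have size less than \(s\).

It follows that the chain of every \(v\in K\) passes through the set \(K\) and produces no cell of size at least \(s\) on the way there. From \(K\) onwards, all these chains coincide. The cells of this common part are pairwise disjoint, so the vertices of \(K\) together contribute at most \(n/s\) cells of size at least \(s\).

Now pick one vertex from each \(k\)-near-twin component. These vertices have pairwise distance at least \(k\geq s/2\), so by Lemma~\ref{lem:haussler} there are at most \(e(d+1)(4en/s)^d\) components. Using \(d+1\leq 2^d\) and \(8e<22\), the number of cells of size at least \(s\) is at most
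\[\frac ns\cdot e(d+1)\left(\frac{4en}{s}\right)^d\leq\left(\frac{22n}{s}\right)^{d+1}.\qedhere\]
\end{proof}

Finally, the recursion needs cells that are smaller than \(T\) by a constant factor. We call a vertex \emph{balanced} if its in- and out-degree are both at most \(3n/4\).

\begin{lemma}\label{lem:balanced}
There is a balanced vertex. If \(v\) is balanced, then \(|C|\leq 3n/4\) for all \(C\in\Cells_T(v)\).
\end{lemma}
\begin{proof}
By averaging, every set \(A\) of at least \(n/2\) vertices contains a vertex of out-degree at most \((n-|A|)+(|A|-1)/2<3n/4\). So fewer than \(n/2\) vertices have out-degree greater than \(3n/4\). The same holds for in-degrees, which leaves a balanced vertex. The second claim is~\eqref{eq:homogeneous} with \(x=v\).
\end{proof}

\section{Computing isomorphisms from cells}

For tournaments \(T\) and \(T'\) and vertices \(v\in V(T)\) and \(w\in V(T')\), let \(\Iso(T_v,T'_w)\) be the coset of isomorphisms that send \(v\) to \(w\). We first compute this coset from the isomorphisms between cells, and then set up the recursion.

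\subsection{Isomorphisms along a chain}

The following lemma is the usual layer-by-layer construction of a solvable coset~\cite{Luks82,APR,RS}. It does not involve the VC dimension.

\begin{lemma}\label{lem:chain}
Given \(T\), \(T'\), \(v\), \(w\), and the cosets \(\Iso(T[C],T'[C'])\) for all \(C\in\Cells_T(v)\) and \(C'\in\Cells_{T'}(w)\), we can compute \(\Iso(T_v,T'_w)\) in polynomial time.
\end{lemma}
\begin{proof}
Let \(X_0,\dots,X_t\) and \(X'_0,\dots,X'_{t'}\) be the chains of \(v\) and \(w\). We write \(\ell(C)\) for the label of a cell \(C\) and let bijections act on labels through the first coordinate. Every map in \(\Iso(T_v,T'_w)\) preserves arcs and distances, and hence chains, cells and labels. In particular, we may assume \(t=t'\).

Let \(\Lambda_0\) consist of the map \(v\mapsto w\). Let \(\Lambda_{i+1}\) be the set of bijections \(\psi\colon X_{i+1}\to X'_{i+1}\) such that \(\psi|_{X_i}\in\Lambda_i\) and \(\psi\) maps each cell \(C\) of \(X_i\) isomorphically onto a cell of \(X'_i\) with label \(\psi(\ell(C))\). By induction, \(\Lambda_i\) contains the restriction to \(X_i\) of every map in \(\Iso(T_v,T'_w)\). Thus \(\Iso(T_v,T'_w)=\Lambda_t\cap\Iso(T,T')\). By Lemma~\ref{lem:solvable}\ref{it:digraph}, it suffices to show that if \(\Lambda_i\) is a solvable coset, then so is \(\Lambda_{i+1}\), and that we can compute it from \(\Lambda_i\) in polynomial time.

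We first determine which members of \(\Lambda_i\) extend. If some cell of \(X_i\) or \(X'_i\) has no isomorphic partner on the other side, then \(\Lambda_{i+1}=\emptyset\). Otherwise, the given cosets sort the cells of \(X_i\) and \(X'_i\) into isomorphism types. The labels of these cells, colored by isomorphism type, form hypergraphs on \(X_i\times\{0,1\}\) and \(X'_i\times\{0,1\}\). By Lemma~\ref{lem:solvable}\ref{it:hypergraph}, we can compute the subcoset \(\Lambda^*\subseteq\Lambda_i\) that maps the first hypergraph onto the second. A map \(\phi\in\Lambda_i\) has an extension in \(\Lambda_{i+1}\) exactly if \(\phi\in\Lambda^*\). Its extensions are then obtained by choosing, independently for each cell \(C\), an isomorphism onto the cell with label \(\phi(\ell(C))\).

If \(\Lambda^*\) is empty, we are done. Otherwise, write \(\Lambda^*=\phi\circ\Gamma\) and pick an extension \(\psi\) of \(\phi\). Then \(\Lambda_{i+1}=\psi\circ\Delta\), where \(\Delta\) is the group of permutations of \(X_{i+1}\) that act on \(X_i\) as some \(\gamma\in\Gamma\) and map each cell \(C\) of \(X_i\) isomorphically onto the cell with label \(\gamma(\ell(C))\). Restriction to \(X_i\) is a homomorphism from \(\Delta\) onto \(\Gamma\) with kernel \(\prod_C\Aut(T[C])\). Kernel and image are solvable, so \(\Delta\) is solvable. Generators of the kernel come with the given cosets. To generate \(\Delta\), we add for each generator \(\gamma\) of \(\Gamma\) the permutation \(\psi^{-1}\circ\psi_\gamma\), where \(\psi_\gamma\) is any extension of \(\phi\circ\gamma\).
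\end{proof}

\subsection{The algorithm}

Algorithm~\ref{alg:iso} fixes a balanced vertex of \(T'\) and tries all balanced vertices of \(T\) as its preimage. The essential point is that \(\Cells\) is a \emph{set}: a cell that arises from many vertices \(v\) is listed only once.

\begin{algorithm}[ht]
\caption{Computing the isomorphisms between two tournaments.}\label{alg:iso}
\DontPrintSemicolon
\KwIn{Tournaments \(T\) and \(T'\) of the same order}
\KwOut{The coset \(\Iso(T,T')\)}
Let \(B\) be the set of balanced vertices of \(T\), and pick one balanced vertex \(w\) of \(T'\)\;
Set \(\Cells\coloneqq\bigcup_{v\in B}\Cells_T(v)\)\;
Recursively compute \(\Iso(T[C],T'[C'])\) for all \(C\in\Cells\) and \(C'\in\Cells_{T'}(w)\) with \(|C|=|C'|\)\;
Compute \(\Iso(T_v,T'_w)\) for all \(v\in B\) by Lemma~\ref{lem:chain}\;
\Return \(\bigcup_{v\in B}\Iso(T_v,T'_w)\)\;
\end{algorithm}

\begin{theorem}\label{thm:algorithm}
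For any two tournaments \(T\) and \(T'\) of order \(n\), Algorithm~\ref{alg:iso} computes \(\Iso(T,T')\). If \(\VCdim^+(T)\leq d\), where \(d\geq1\), it runs in time \(n^{O(d)}\).
\end{theorem}
\begin{proof}
\emph{(Correctness)} The vertex \(w\) exists by Lemma~\ref{lem:balanced}. Cells are proper subsets and there are none if \(n=1\), so the recursion terminates. Cells of different sizes are not isomorphic, so all cosets required by Lemma~\ref{lem:chain} are known. Under any isomorphism the preimage of \(w\) is balanced, and hence the returned union is \(\Iso(T,T')\). If its non-empty terms are \(\phi_1\circ\Gamma_1,\dots,\phi_q\circ\Gamma_q\) with \(q\geq1\), we represent it by \(\phi_1\) and the group generated by all \(\Gamma_i\) and all \(\phi_1^{-1}\circ\phi_i\).

\emph{(Running time)} Apart from the recursion, each call takes time polynomial in \(n\), with an exponent independent of \(d\). Let \(R(n)\) be the maximum number of nodes in the recursion tree over all inputs of order \(n\) with \(\VCdim^+(T)\leq d\). The first argument of each recursive call is an induced subtournament of \(T\), so it again has VC dimension at most \(d\). Set \(b\coloneqq12(d+1)\) and \(a\coloneqq 2b+6\). We show by induction that \(R(n)\leq n^a\). We have \(R(1)=1\), so let \(n\geq2\).

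List the sizes of the cells in \(\Cells\) as \(x_1n\geq x_2n\geq\dots\geq x_mn\). Lemma~\ref{lem:balanced} gives \(x_j\leq3/4\), and so \(22\leq(4/3)^{11}\leq x_j^{-11}\). There are at least \(j\) cells of size at least \(x_jn\), so Lemma~\ref{lem:count} yields
\[j\leq(22/x_j)^{d+1}\leq x_j^{-b},\qquad\text{that is,}\qquad x_j^b\leq 1/j.\]
Since the cells in \(\Cells_{T'}(w)\) are disjoint, the \(j\)-th cell of \(\Cells\) takes part in at most \(1/x_j\) calls. The number of nodes is therefore at most
\[1+\sum_{j=1}^m\frac{(x_jn)^a}{x_j}
=1+n^a\sum_{j=1}^m x_j^{5}\,x_j^{2b}
\leq1+n^a\left(\frac34\right)^5\sum_{j\geq1}\frac1{j^2}
\leq 1+\frac{n^a}{2}\leq n^a.\qedhere\]
\end{proof}

It remains to add colors and to make the bound symmetric in the two inputs.

\begin{theorem}\label{thm:main}
For vertex- and arc-colored tournaments \(T\) and \(T'\) of order \(n\geq2\), the coset \(\Iso(T,T')\) is computable in time \(n^{O(d)}\), where \(d=\min\{\VCdim^+(T),\VCdim^+(T')\}\).
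\end{theorem}
\begin{proof}
Ignore the colors and run Algorithm~\ref{alg:iso} on \((T,T')\) and on \((T',T)\), alternating between the two computations step by step. By Theorem~\ref{thm:algorithm}, one of them stops within time \(n^{O(d)}\). Inverting its result if necessary, we obtain the solvable coset of isomorphisms between the uncolored tournaments. Lemma~\ref{lem:solvable}\ref{it:digraph} then gives the color-preserving ones.
\end{proof}

Taking \(T'=T\) yields generators of \(\Aut(T)\) within the same time bound. The same algorithm also proves the intermediate theorem of~\cite{RS} on patched tournaments, see Appendix~\ref{sec:patched}.

\appendix

\section{Patched tournaments}\label{sec:patched}

Raßmann and Schweitzer derive their result from a theorem on patched tournaments~\cite[Theorem~5.7]{RS}. Nothing above depends on these structures, but for completeness we check that Algorithm~\ref{alg:iso} handles them too.

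A \emph{patched tournament} is a (possibly colored) orientation of a complete multipartite graph, whose parts are called \emph{patches}, together with a tournament \(Q\) on the set of patches. A \emph{compatible} pair \(T,T'\) comes with a coset \(I(P,P')\) of color-preserving bijections \(P\to P'\) for any two of their patches. These cosets are closed under composition and inversion, and each \(I(P,P)\) is a solvable group. An isomorphism \(\phi\) must preserve arcs, colors, patches and \(Q\), and satisfy \(\phi|_P\in I(P,\phi(P))\) for every patch \(P\).

The patches of an induced substructure \(T[C]\) are the non-empty sets \(P\cap C\), with the inherited tournament on them. For two such sets \(A\subseteq P\) and \(A'\subseteq P'\), the coset \(I(A,A')\) consists of the restrictions of those maps in \(I(P,P')\) that send \(A\) onto \(A'\). It can be computed by Lemma~\ref{lem:solvable}. With these definitions, isomorphisms restrict to isomorphisms of induced substructures.

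\begin{theorem}
Let \(T\) and \(T'\) be compatible colored patched tournaments of order \(n\), and let the out-neighborhoods of \(T\) have VC dimension at most \(d\), where \(d\geq1\). Then \(\Iso(T,T')\) is computable in time \(n^{O(d)}\).
\end{theorem}

The patched VC dimension used in~\cite{RS} is at least the VC dimension used here, so this implies their bound.

\begin{proof}
\emph{(Groups)} The group \(\Aut(T)\) acts on the tournament \(Q\) with kernel contained in \(\prod_P I(P,P)\), so it is solvable. Given a solvable coset \(\Lambda\), we compute \(\Lambda\cap\Iso(T,T')\) in the same way as \cite{RS}. Lemma~\ref{lem:solvable}\ref{it:digraph} enforces arcs, colors, patches and \(Q\), which can all be encoded by coloring vertices and ordered pairs. We then intersect with the coset of all bijections that map patches to patches through members of \(I\). Call two patches equivalent if \(I(P,P')\neq\emptyset\). A representative of this coset, if there is one, is found by matching equivalent patches of \(T\) and \(T'\). Its group is generated by the groups \(I(P,P)\) and one swap through \(I\) for each pair of equivalent patches of \(T\). The intersection of a solvable coset with an arbitrary coset is computable in polynomial time~\cite{Luks93}.

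\emph{(Cells)} In the definition of \(\delta\), replace \(N^+(v)\) by
\[N(v)\coloneqq (N^+(v)\times\{0\})\cup(N^-(v)\times\{1\}),\]
and add to \(\ell_X(u)\) the pairs \((x,2)\) with \(x\in X\) and \(ux\in E(T)\). By the previous paragraph, the proof of Lemma~\ref{lem:chain} applies, now with labels in \(X_i\times\{0,1,2\}\).

Call a cell \emph{trivial} if it lies within one patch. If \(C\) and \(C'\) are both trivial, then \(\Iso(T[C],T'[C'])=I(C,C')\), and if only one is, the coset is empty. We thus recurse only on pairs of nontrivial cells. A cell of \(X\) that is non-adjacent to some \(x\in X\) lies in the patch of \(x\), so nontrivial cells satisfy~\eqref{eq:homogeneous}. Averaging holds in all oriented graphs, so the proof of Lemma~\ref{lem:balanced} applies to nontrivial cells. So does the first case in the proof of Lemma~\ref{lem:size}, and the second case now follows from the first by reversing all arcs.

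\emph{(Running time)} Suppose the sets \(N(v)\) shatter a set \(Y\) of size \(m\geq10d\), and let \(Y_0\) be the projection of \(Y\) to \(V(T)\). The set \(N(v)\cap Y\) is determined by \(N^+(v)\cap Y_0\) and the intersection of the patch of \(v\) with \(Y_0\). By the Sauer--Shelah lemma~\cite{Sauer,Shelah}, a family of VC dimension at most \(d\) has at most \(\sum_{i\leq d}\binom mi\leq(em/d)^d\) intersections with a set of at most \(m\) points. Hence \(2^m\leq(em/d)^d(m+1)\). This is impossible, since for \(m\geq10d\) both factors are less than \(2^{m/2}\).

The sets \(N(v)\) therefore have VC dimension less than \(10d\), on a ground set of size \(2n\). The proof of Lemma~\ref{lem:count} now bounds the number of nontrivial cells of size at least \(s\) by \((44n/s)^{10d+1}\). As \(44\leq(4/3)^{14}\), the proof of Theorem~\ref{thm:algorithm} applies with \(b\coloneqq15(10d+1)\).
\end{proof}

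\end{document}
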